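\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\corr}{\mathcal{C}}
\newcommand{\strat}{\mathfrak{S}}

\begin{document}
\title{On the least likely output of a nonlocal game channel:\\ a short proof of the correlation-assisted sum rate bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum capacity of a multiple access channel (MAC) measures how fast several senders can jointly communicate with one receiver. For MACs built from a nonlocal game with $d$ question tuples, Seshadri, Leditzky, Siddhu and Smith proved that the correlation-assisted achievable sum rate is at most $\ln(d-1+d^{-(1-\omega)d})$. Here $\omega$ is the best winning probability that the shared correlations allow on uniform questions. Their proof solves three constrained optimization problems. We prove the same bound, for any number of senders and any set of correlations, by two applications of Jensen's inequality. The key observation is that, conditioned on the least likely channel output, the senders have won the game with probability at most $\omega$.
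\end{abstract}

\section{Introduction}
A basic task of information theory is to determine how much information a noisy channel can carry. Shannon solved this problem for one sender and one receiver~\cite{shannon}. Ahlswede~\cite{ahlswede} and Liao~\cite{liao} extended the solution to the multiple access channel (MAC), in which several independent senders address a common receiver. Their formula involves a maximization over product distributions, which is hard to carry out in general. Explicit upper bounds are therefore valuable.

Such bounds are needed, in particular, to show that correlations shared by the senders increase the communication rate. Building on a construction of Quek \& Shor~\cite{quek}, Leditzky \textit{et al.}~\cite{leditzky} associated a MAC with every two-player nonlocal game, and showed that entanglement can increase its sum rate. Seshadri \textit{et al.}~\cite[Thm.~5]{seshadri} then proved the bound
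\begin{equation}
  S_\corr(\NC_G)\le \ln\bigl(d-1+d^{-(1-\omega)d}\bigr) \label{eq:intro}
\end{equation}
on the achievable sum rate of this MAC, for any $N$-player game $G$ and any set $\corr$ of shared correlations. Here $d$ counts the question tuples, and $\omega$ is the maximum winning probability on uniform questions with assistance from $\corr$. Later work has treated general MACs with entangled senders~\cite{pereg}, noisier channels based on games~\cite{yun,nam}, and relay channels~\cite{mizrahi}. To our knowledge, the original proof of Eq.~\eqref{eq:intro} is the only one in the literature.

That proof has three stages~\cite[Props.~2--4 and App.~A]{seshadri}. It first maximizes the mutual information over question distributions for strategies that surely win or surely lose each question, using the Karush--Kuhn--Tucker (KKT) conditions and two matrix inversions. It then treats general strategies, by a reduction to the first stage when the optimum is degenerate and by a second KKT computation otherwise. Finally, it bounds the resulting expression over all strategies through a relaxation, a change of variables and an extreme point argument.

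In this study, we show that none of these optimizations has to be solved. We fix an arbitrary input and look at a single output symbol, the least likely one. We prove that at least a fraction $1-\omega$ of its probability comes from lost games. This lets us charge the noise of the channel to that one symbol, and Eq.~\eqref{eq:intro} follows from concavity of the logarithm.

Several ingredients come from earlier work. The expression for the noise entropy in terms of the losing probability is due to Leditzky \textit{et al.}~\cite{leditzky}. The description of the output distribution through a winning vector is that of Seshadri \textit{et al.}~\cite{seshadri}. They also use the inequality between harmonic and arithmetic means, and our first application of Jensen's inequality is an instance of that inequality. Our second application is Gibbs' inequality, the standard tool behind Fano's inequality and dual bounds on capacity~\cite{cover,csiszar}. The new step is Prop.~\ref{prop:rare} on the least likely output, which replaces the three optimizations.

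\subsection{Organization of the paper}
Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:assist} recalls the channel and the model of assistance. The whole proof is in Sec.~\ref{sec:bound}, and Sec.~\ref{sec:separation} recovers the resulting separation for the magic square game.

\section{Preliminaries}\label{sec:prelim}
All alphabets are finite, and entropies are in nats unless stated otherwise. The proof uses Jensen's inequality and the fact that conditioning does not increase entropy~\cite[Ch.~2]{cover}.

\subsection{Nonlocal games}
A promise-free $N$-player game $G$ consists of question tuples $\XC=\XC_1\times\dots\times\XC_N$, answer tuples $\YC=\YC_1\times\dots\times\YC_N$, and a winning set $\WC\subseteq\XC\times\YC$. We put $d=|\XC|$. A \emph{strategy} is a conditional distribution $s(y|x)$ of answer tuples given question tuples. Its \emph{winning vector} has the entries
\begin{equation*}
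  w_x=\sum_{y:\,(x,y)\in\WC}s(y|x),\qquad x\in\XC .
\end{equation*}
For a set $\strat$ of strategies, the maximum winning probability on uniform questions is
\begin{equation}
  \omega^{\strat}(G)=\sup_{s\in\strat}\ \frac1d\sum_{x\in\XC}w_x . \label{eq:omega}
\end{equation}
We write $\omega^{\mathrm{cl}}(G)$ when $\strat$ is the set of classical strategies, that is, mixtures of products $\prod_i r_i(y_i|x_i)$.

\subsection{Multiple access channels}
An $N$-sender MAC is a conditional distribution $\NC(z|u_1,\dots,u_N)$. By the Ahlswede--Liao theorem~\cite{ahlswede,liao,cover}, its sum capacity is
\begin{equation}
  S(\NC)=\max I(U_1,\dots,U_N;Z), \label{eq:sumcap}
\end{equation}
where the maximum is over independent inputs $U_1,\dots,U_N$, and $Z$ is the output.

\section{The sum rate of MACs from nonlocal games}
\subsection{Correlation assistance}\label{sec:assist}
We use the model of Ref.~\cite{seshadri}. In the MAC $\NC_G$, sender $i$ inputs a pair $(x_i,y_i)\in\XC_i\times\YC_i$, and the output $z\in\XC$ has the distribution
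\begin{equation}
  \NC_G(z|x,y)=\begin{cases}\delta_{z,x}&\text{if }(x,y)\in\WC,\\ 1/d&\text{otherwise.}\end{cases} \label{eq:channel}
\end{equation}

A \emph{correlation} is a conditional distribution $P(y'|x,y)$ with $y'\in\YC$. Each sender may combine their share $y_i'$ with their input through a local post-processing $f_i(\bar y_i|x_i,y_i,y_i')$. The questions are left unchanged, and the answers $y$ are replaced by $\bar y\in\YC$ with probability
\begin{equation*}
  \AC_{P,f}(\bar y|x,y)=\sum_{y'\in\YC}P(y'|x,y)\prod_{i=1}^N f_i(\bar y_i|x_i,y_i,y_i').
\end{equation*}
Feeding $(x,\bar y)$ into $\NC_G$ defines the MAC $\NC_G\circ\AC_{P,f}$ with input $(x,y)$. For a set $\corr$ of correlations, the \emph{$\corr$-assisted achievable sum rate} is
\begin{equation}
  S_\corr(\NC_G)=\sup_{P\in\corr,\ f}S(\NC_G\circ\AC_{P,f}). \label{eq:assisted}
\end{equation}
The set $\strat_\corr$ of \emph{induced strategies} consists of all strategies
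\begin{equation}
  s(\bar y|x)=\sum_{y\in\YC}\AC_{P,f}(\bar y|x,y)\prod_{i=1}^N r_i(y_i|x_i), \label{eq:induced}
\end{equation}
where $P\in\corr$, and the post-processings $f_i$ and conditional distributions $r_i$ are arbitrary.

\subsection{Bounding the correlation-assisted sum rate}\label{sec:bound}
Let a question tuple $X$ have any distribution $\pi$ on $\XC$, and let $\bar Y$ be the answer tuple produced by any strategy, with winning vector $w$. Let $Z$ be the output of $\NC_G$ on the input $(X,\bar Y)$, and let $p$ be its distribution. The probabilities of asking $x$ and winning, of asking $x$ and losing, and of losing are, respectively,
\begin{equation*}
  a_x=\pi(x)w_x,\qquad b_x=\pi(x)(1-w_x),\qquad p_L=\sum_{x\in\XC}b_x .
\end{equation*}
The channel outputs the question after a win and a uniform symbol after a loss. Hence
\begin{equation}
  p(z)=a_z+\frac{p_L}{d}
  \qquad\text{and}\qquad
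  H(Z|X,\bar Y)=p_L\ln d . \label{eq:basic}
\end{equation}
Fix an output $z^*\in\XC$ that minimizes $p$. We bound $H(Z)-p_L\ln d$ in two steps.
\begin{itemize}
  \item[] Step 1: We bound $p_L$ from below in terms of $p(z^*)$.
  \item[] Step 2: We bound $H(Z)$ from above in terms of $p(z^*)$.
\end{itemize}

\subsubsection*{Step 1: Bounding the losing probability}
When $p(z^*)>0$, the ratio $a_{z^*}/p(z^*)$ is the probability of a win given $Z=z^*$. However the questions are distributed, this ratio cannot exceed the winning probability on \emph{uniform} questions.

\begin{proposition}\label{prop:rare}
If $\frac1d\sum_x w_x\le\omega$, then $a_{z^*}\le\omega\,p(z^*)$. Equivalently,
\begin{equation}
  p_L\ge(1-\omega)\,d\,p(z^*). \label{eq:rare}
\end{equation}
\end{proposition}
\begin{proof}
Put $m=a_{z^*}$. By Eq.~\eqref{eq:basic}, we have $m=\min_x a_x$ and $p(z^*)=m+p_L/d$. The latter identity shows that the two claims are equivalent. If $m=0$, the first claim is trivial. If $m>0$, then $w_x=a_x/(a_x+b_x)$ for every $x$, and
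\begin{equation*}
  \omega\ \ge\ \frac1d\sum_x\frac{a_x}{a_x+b_x}
  \ \ge\ \frac1d\sum_x\frac{m}{m+b_x}
  \ \ge\ \frac{m}{m+p_L/d}
  \ =\ \frac{a_{z^*}}{p(z^*)} .
\end{equation*}
The second inequality holds because $a_x\ge m$. The third is Jensen's inequality for the convex function $b\mapsto m/(m+b)$ on $[0,\infty)$, since the $b_x$ have average $p_L/d$.
\end{proof}

\subsubsection*{Step 2: Bounding the output entropy}
\begin{proposition}\label{prop:gibbs}
For every real number $t$,
\begin{equation}
  H(Z)-t\,p(z^*)\ln d\ \le\ \ln\bigl(d-1+d^{-t}\bigr). \label{eq:gibbs}
\end{equation}
\end{proposition}
\begin{proof}
Put $c_{z^*}=d^{-t}$, and $c_z=1$ for the other $d-1$ outputs. With sums taken over the support of $p$, Jensen's inequality for the logarithm gives
\begin{equation*}
  H(Z)-t\,p(z^*)\ln d=\sum_z p(z)\ln\frac{c_z}{p(z)}\ \le\ \ln\sum_z c_z\ \le\ \ln\bigl(d-1+d^{-t}\bigr). \qedhere
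\end{equation*}
\end{proof}

\subsubsection*{Combining the two steps}
\begin{theorem}[Seshadri \textit{et al.}~\cite{seshadri}]\label{thm:main}
For every promise-free $N$-player nonlocal game $G$ with $d$ question tuples and every set $\corr$ of correlations,
\begin{equation*}
  S_\corr(\NC_G)\le\ln\Bigl(d-1+d^{-(1-\omega^{\strat_\corr}(G))\,d}\Bigr).
\end{equation*}
\end{theorem}
\begin{proof}
Write $\omega=\omega^{\strat_\corr}(G)$. Fix $P\in\corr$, post-processings $f$, and independent inputs $(X_i,Y_i)$ with distributions $\pi_i(x_i)\,r_i(y_i|x_i)$. Let $\bar Y$ be the final answer tuple and $Z$ the output. Then $\bar Y$ is obtained from $X$ by the strategy in Eq.~\eqref{eq:induced}. This strategy lies in $\strat_\corr$, so its winning vector satisfies $\frac1d\sum_x w_x\le\omega$ by Eq.~\eqref{eq:omega}.

Since $Z$ is generated from $(X,\bar Y)$ alone, $H(Z|X,Y)\ge H(Z|X,Y,\bar Y)=H(Z|X,\bar Y)$. Applying Eq.~\eqref{eq:basic}, then Eq.~\eqref{eq:rare}, and then Eq.~\eqref{eq:gibbs} with $t=(1-\omega)d$, we obtain
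\begin{align*}
  I(X,Y;Z)&\le H(Z)-p_L\ln d\\
          &\le H(Z)-(1-\omega)\,d\,p(z^*)\ln d\\
          &\le\ln\bigl(d-1+d^{-(1-\omega)d}\bigr).
\end{align*}
Taking the supremum over the inputs, $P$ and $f$, as in Eqs.~\eqref{eq:sumcap} and~\eqref{eq:assisted}, proves the theorem.
\end{proof}

\begin{corollary}[{\cite[Cor.~6]{seshadri}}]\label{cor:classical}
The unassisted sum capacity satisfies $S(\NC_G)\le\ln\bigl(d-1+d^{-(1-\omega^{\mathrm{cl}}(G))\,d}\bigr)$.
\end{corollary}
\begin{proof}
Take $\bar Y=Y$ in the preceding proof. The strategy is then $\prod_i r_i(y_i|x_i)$, which is classical, so we may use $\omega=\omega^{\mathrm{cl}}(G)$.
\end{proof}

\subsection{Separation between assisted and unassisted sum rates}\label{sec:separation}
Since the bound is the same as in Ref.~\cite{seshadri}, so are its consequences. For example, the magic square game has $d=9$ and $\omega^{\mathrm{cl}}=8/9$, and it has a perfect quantum strategy~\cite{brassard}. Cor.~\ref{cor:classical} bounds the unassisted sum capacity by $\log_2(8+1/9)<3.02$ bits. With entanglement, uniform questions and the perfect strategy achieve $\log_2 9\approx3.17$ bits.

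\section{Conclusion and future directions of research}
We derived the bound of Seshadri \textit{et al.}\ from one property of the least likely output. The argument also explains the form of the bound. The term $d-1$ counts the outputs that are charged nothing, and the term $d^{-(1-\omega)d}$ is the weight left to the one output that is charged for the noise.

Prop.~\ref{prop:rare} cannot be improved in general, since equality holds for uniform questions when $w_x=\omega$ for all $x$. On the other hand, a bound that charges only one output never falls below $\ln(d-1)$. It would be interesting to see whether charging several unlikely outputs leads to the best possible bound in terms of $d$ and $\omega$.

\end{document}
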